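\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{plain}
\newtheorem*{intro-main}{Theorem~\ref{thm:main}}
\newtheorem*{intro-criterion}{Theorem~\ref{thm:criterion}}

\newcommand{\R}{\mathbb R}
\newcommand{\gh}{\mathrm{GH}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\CAT}{\mathrm{CAT}}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Stability of isometries and the Gromov--Hausdorff distance]{Stability of isometries and the Gromov--Hausdorff distance in spaces with boundary and singularities}
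\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact Riemannian manifold with boundary, a finite polyhedron, a compact subset of a Riemannian manifold, or a compact Alexandrov or noncollapsed $\RCD$ space.
We prove that every function $M\to M$ of distortion $\delta$, continuous or not, is within $C\delta$ of an isometry of $M$, where $C$ depends only on $M$.
Hence $d_\gh(M,X)\ge\frac1{2C}d_\h(M,X)$ for every subset $X\subseteq M$, with no assumption on its density or on its position near the boundary.
Both statements can fail for collapsed $\RCD$ spaces.
We also give spaces of every dimension in which the two distances agree for all sufficiently dense subsets.
These results answer questions of Adams, Majhi, Manin, Virk, and Zava.
The main proof is dynamical: the iterates of a function of small distortion leave the identity at linear speed, and Brouwer's fixed point theorem then produces a nearby isometry.
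\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Gromov--Hausdorff distance $d_\gh$ compares two metric spaces without reference to an ambient space.
This makes it a natural tool for matching shapes, and also makes it hard to compute~\cite{Sch}.
Any correspondence gives an upper bound, whereas a lower bound must account for all correspondences at once.
A basic test case is the distance between a compact space $M$ and a sample $X\subseteq M$.
The Hausdorff distance $d_\h(M,X)$ is the radius of the largest hole in the sample, and it is an upper bound for $d_\gh(M,X)$.
When is it also a lower bound, up to a constant factor?

Adams, Frick, Majhi, and McBride~\cite{AFMM} proved that $d_\gh(M,X)\ge\frac12d_\h(M,X)$ for dense enough subsets of a closed Riemannian manifold, and improved the factor using Jung's theorem.
Adams, Majhi, Manin, Virk, and Zava~\cite{AMMVZ} treated finite metric graphs, where they obtained equality if the largest hole is not at a leaf, and fractional bounds otherwise.
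Later work covers finite-dimensional normed spaces~\cite{Jung} and closed Euclidean submanifolds of positive reach~\cite{BO}.
The paper~\cite{AMMVZ} ends by asking whether such results extend to general length spaces, whether they extend to manifolds with boundary, and whether equality holds in spaces other than graphs.

In dimension two and higher, the known lower bounds come from a topological obstruction: a continuous map of nonzero degree cannot miss a point.
This obstruction disappears at a boundary, since a disk can be pushed into its interior by an arbitrarily small motion.
For graphs, the boundary is finite, and \cite{AMMVZ} handles it by ordering the leaves and matching them in turn.
That method has no evident analogue when the boundary is a continuum.

We approach the problem through a stronger one.
Hyers and Ulam~\cite{HU} proved that a surjective self-map of Hilbert space of distortion $\delta$ is within $O(\delta)$ of an isometry, and Gevirtz~\cite{Gev} extended this to Banach spaces.
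Call a compact metric space $M$ \emph{stable} if there is a constant $C$ such that every function $f\colon M\to M$ is uniformly within $C\dis(f)$ of an isometry of $M$.
Isometries of $M$ are onto, so stability bounds the holes in $f(M)$ by $C\dis(f)$.
Compactness alone shows that $f$ approaches the isometry group as $\dis(f)\to0$; the content of stability is the linear rate.

\subsection*{Overview of our results}
Our main result establishes stability in the standard classes of smooth and singular spaces, whose definitions are recalled in Section~\ref{sec:background}.

\begin{intro-main}
Let $M$ be a compact metric space of one of the following kinds:
\begin{enumerate}
\item a connected Riemannian manifold with boundary, or the closure of a Lipschitz domain in a Riemannian manifold, with its length metric;
\item an arbitrary compact subset of a Riemannian manifold, with the restricted metric;
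\item a finite connected Euclidean polyhedron;
\item a geodesically complete length space with curvature bounded above;
\item a noncollapsed $\RCD(K,n)$ space, such as a finite-dimensional Alexandrov space or a noncollapsed Ricci limit space, with or without boundary.
\end{enumerate}
Then there is a constant $C$ such that every function $f\colon M\to M$ is within $C\dis(f)$ of an isometry of $M$.
Consequently, every nonempty $X\subseteq M$ satisfies
\[\tfrac1{2C}\,d_\h(M,X)\le d_\gh(M,X)\le d_\h(M,X).\]
\end{intro-main}

Case (1) answers the question about manifolds with boundary.
Stability also says that a Gromov--Hausdorff matching of $M$ with any other space is unique, up to a symmetry of $M$ and an error linear in the distortion (Lemma~\ref{lem:consequences}).

Theorem~\ref{thm:examples} marks the limits of this result.
For general compact length spaces, no positive function of $d_\h$ need bound $d_\gh$ from below.
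The linear bound fails for a collapsed $\RCD$ space, so noncollapsing is needed in (5).
Finally, the constant must depend on $M$, even among smooth convex disks close to the round one.
We obtain it by compactness and it is not explicit; where the earlier results apply, their constants are more informative.

All five cases follow from one criterion.
Write $\|f\|=\sup_x d(x,f(x))$.
Informally, $M$ has the \emph{escape property} if each function whose distortion is small compared with $\|f\|$ moves some point a definite distance within $O(1/\|f\|)$ iterations (Definition~\ref{def:escape}).

\begin{intro-criterion}
A compact metric space $M$ has the escape property if and only if $M$ is stable, $\Isom(M)$ is a Lie group, and $\|\exp\xi\|\le L|\xi|$ for some $L$ and all $\xi$ in its Lie algebra.
\end{intro-criterion}

The escape property adapts to non-invertible, discontinuous functions a condition from Gleason's work on Hilbert's fifth problem; see~\cite{Tao}.
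In this sense Theorem~\ref{thm:main} is a quantitative form of the Myers--Steenrod theorem~\cite{MS} and of its extensions to singular spaces~\cite{FY,CC,GS,Sos}, which concern exact isometries.

Three other approximation theorems are related to ours.
Alestalo, Trotsenko, and V\"ais\"al\"a~\cite{ATV} approximate a function of small distortion on a thick subset of $\R^n$ by a rigid motion, but that motion need not preserve the subset.
Conti, Dolzmann, and M\"uller~\cite{CDM} prove a linear rigidity estimate for self-maps of a closed manifold, in Sobolev norms.
The preprint~\cite{Alex} approximates almost surjective maps between Alexandrov spaces by bi-Lipschitz homeomorphisms, with linear error.
In Theorem~\ref{thm:main}, no regularity is assumed, almost surjectivity is a conclusion, and the approximating map is an isometry of $M$ itself.

Lastly, we address the question of equality.
Theorem~\ref{thm:equality} gives $d_\gh(M,X)=d_\h(M,X)$ for sufficiently dense subsets of a class of locally hyperconvex spaces.
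It includes all closed manifolds with a nonpositively curved cubulation, in the $\ell_\infty$ metric.
Equality for $\R^n$ with the $\ell_\infty$ norm was proved in~\cite{Jung}.

\subsection*{Organization of the paper}
Section~\ref{sec:background} fixes notation, and Section~\ref{sec:examples} contains the negative examples.
Section~\ref{sec:escape} proves the criterion.
We verify it for cases (1)--(4) in Section~\ref{sec:landmarks} and for case (5) in Section~\ref{sec:ricci}.
Section~\ref{sec:equality} treats equality, and Section~\ref{sec:conclusion} lists open questions.

\section{Background and notation}
\label{sec:background}

Our general references are~\cite{BBI,BH}.

\subsection{Metric spaces and self-maps}
Throughout, $(M,d)$ is a compact metric space of diameter $\Delta>0$, and subsets are nonempty.
We write $B(x;r)$ and $\overline B(x;r)$ for open and closed balls, and $d_x$ for the function $d(x,\cdot)$.
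For functions $f,g\colon M\to M$, which need not be continuous, put
\[
\dis(f)=\sup_{x,y}|d(fx,fy)-d(x,y)|,\qquad D(f,g)=\sup_x d(fx,gx),\qquad \|f\|=D(f,\id).
\]
We write $fg$ for composition and $f^m$ for the $m$-th iterate.
A function of distortion zero is onto~\cite[Theorem~1.6.14]{BBI}.
These functions form the isometry group $G=\Isom(M)$, which is compact for the bi-invariant metric $D$.

\begin{lemma}
\label{lem:basic}
Let $f,g\colon M\to M$ be functions.
\begin{enumerate}
\item[(a)] $\dis(fg)\le\dis(f)+\dis(g)$ and $\|fg\|\le\|f\|+\|g\|$.
\item[(b)] $D(f^m,g^m)\le m\,(D(f,g)+\dis(g))$ for all $m\ge1$.
\item[(c)] If $\dis(f)=\delta>0$, there is a Borel function $f'$ with $D(f,f')\le2\delta$ and $\dis(f')\le3\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the triangle inequality.
Part (b) follows by induction from
\[d(f^{k+1}x,g^{k+1}x)\le d(ff^kx,gf^kx)+d(gf^kx,gg^kx)\le D(f,g)+\dis(g)+d(f^kx,g^kx).\]
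For (c), precompose $f$ with a Borel function of finite range that moves points by at most $\delta$.
\end{proof}

\begin{lemma}
\label{lem:compact}
Let $B$ be a compact metric space, and let $P_j(\xi)\colon M\to M$ be functions, for $\xi\in B$ and $j\ge1$.
Suppose that for some $L$ and some $\eta_j\to0$,
\[\dis(P_j(\xi))\le\eta_j\quad\text{and}\quad D(P_j(\xi),P_j(\xi'))\le L\,d_B(\xi,\xi')+\eta_j.\]
Then a subsequence converges, uniformly on $B\times M$, to a continuous map $P\colon B\to G$.
In particular, $\dis(f_j)\to0$ implies $D(f_j,G)\to0$.
\end{lemma}

\begin{proof}
Choose a subsequence that converges on a countable dense subset of $B\times M$.
Since
\[d(P_j(\xi)x,P_j(\xi')x')\le L\,d_B(\xi,\xi')+d(x,x')+2\eta_j,\]
it converges uniformly.
The limit is $L$-Lipschitz in $\xi$, and each $P(\xi)$ has distortion zero.
\end{proof}

\subsection{Hausdorff and Gromov--Hausdorff distances}
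For $X\subseteq M$ we have $d_\h(M,X)=\sup_{p\in M}d(p,X)$.
A \emph{correspondence} between $M$ and a metric space $Y$ is a subset $R\subseteq M\times Y$ that projects onto both factors.
Its distortion is the supremum of $|d(x,x')-d_Y(y,y')|$ over $(x,y),(x',y')\in R$, and $d_\gh(M,Y)$ is half the infimal distortion of a correspondence.
If $X'\subseteq M$ is isometric to $X$, then $d_\gh(M,X)\le d_\h(M,X')$.
If $d_\gh(M,X)<s$, then there is a function $f\colon M\to X$ with $\dis(f)<2s$.

\subsection{Stability}
We say that $M$ is \emph{stable with constant $C>0$} if $D(f,G)\le C\dis(f)$ for every function $f\colon M\to M$.

\begin{lemma}
\label{lem:consequences}
Suppose that $M$ is stable with constant $C$.
\begin{enumerate}
\item[(a)] $d_\h(M,X)\le2C\,d_\gh(M,X)$ for all $X\subseteq M$.
\item[(b)] If $R,R'$ are correspondences of distortion at most $\delta$ between $M$ and a metric space $Y$, then some $g\in G$ satisfies $d(gx,x')\le(2C+2)\delta$ whenever $(x,y)\in R$ and $(x',y)\in R'$.
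\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $s>d_\gh(M,X)$.
Choose $f\colon M\to X$ with $\dis(f)<2s$ and $g\in G$ with $D(f,g)\le2Cs$.
Every point of $M$ has the form $gx$, and so is within $2Cs$ of $fx\in X$.

For (b), choose $y(x)$ and $f(x)$ with $(x,y(x))\in R$ and $(f(x),y(x))\in R'$.
Then $\dis(f)\le2\delta$, so $D(f,g)\le2C\delta$ for some $g\in G$.
For $x,x',y$ as in the statement, $d_Y(y,y(x))\le\delta$, and hence $d(x',f(x))\le2\delta$.
\end{proof}

\subsection{Classes of spaces}
Riemannian manifolds are smooth and connected.
A \emph{Lipschitz domain} is a connected open set which, in a smooth chart near each boundary point, is the region above the graph of a Lipschitz function.
Every compact Riemannian manifold with boundary is the closure of such a domain in a larger manifold.
A \emph{Euclidean polyhedron} is a simplicial complex glued isometrically from Euclidean simplices, with its length metric.
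A length space has \emph{curvature bounded above} if it is locally $\CAT(k)$ for some $k$, and it is \emph{geodesically complete} if local geodesics extend indefinitely.

The $\RCD(K,N)$ condition is the synthetic version of Ricci curvature at least $K$ and dimension at most $N$.
An $\RCD(K,n)$ space is \emph{noncollapsed} if its measure is the $n$-dimensional Hausdorff measure~\cite{DPG}.
Examples are noncollapsed limits of manifolds with a lower Ricci bound~\cite{DPG} and $n$-dimensional Alexandrov spaces~\cite{Pet,ZZ}.
We take $n\ge2$, since the compact examples with $n=1$ are segments and circles, which are polyhedra.
The four properties of these spaces that we need are stated in Section~\ref{sec:ricci}.

\section{Spaces in which $d_\gh$ is much smaller than $d_\h$}
\label{sec:examples}

The first two examples below are built on the idea, from~\cite{AMMVZ}, of permuting the legs of a star.
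The third is cut from a Ricci limit space of Pan~\cite{Pan}.

\begin{theorem}
\label{thm:examples}
\leavevmode
\begin{enumerate}
\item[(a)] For every function $\omega\colon(0,\infty)\to(0,\infty)$, there are a compact geodesic space $T$ and subsets $X_j$ with $d_\h(T,X_j)=2^{-j}$ and $d_\gh(T,X_j)\le\omega(2^{-j})$.
\item[(b)] For every $N\ge2$, there are a convex disk $M\subseteq\R^2$, arbitrarily $C^\infty$-close to the unit disk, and a closed subset $X\ne M$ with $d_\gh(M,X)\le\frac1Nd_\h(M,X)$.
\item[(c)] For some finite $N$, there is a compact $\RCD(1,N)$ space $M$ with subsets $X_s$, $0<s\le1$, such that $d_\gh(M,X_s)\le\frac s2$ and $d_\h(M,X_s)\ge\sqrt{s/2}$.
\end{enumerate}
By Lemma~\ref{lem:consequences}, the space in \textup{(c)} is not stable.
\end{theorem}

\begin{proof}
(a) Choose integers $N_j$ with $2^{-j}/N_j\le\omega(2^{-j})$.
Let $S_j$ be a star with legs of lengths $2^{-j}(1+i/N_j)$ for $1\le i\le N_j$, and glue all the stars at their centers to obtain $T$.
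Let $X_j$ be $T$ with the outer half of the longest leg of $S_j$ removed.
Then $d_\h(T,X_j)=2^{-j}$.
Shortening every leg of $S_j$ by $2^{-j}/N_j$ gives an isometric copy of $X_j$, which proves the bound.

(b) Let $b$ be a smooth function on the circle, supported in $(-\frac\pi N,\frac\pi N)$, with $0\le b\le b(0)=1$.
For small $\eta>0$ and $a\in[0,1]^N$, the function $1+\eta\sum_ia_i\,b(\theta-2\pi i/N)$ is the support function of a smooth convex disk $K(a)$.
These disks increase with $a$, and $d_\h(K(a),K(a'))=\eta\max_i|a_i-a_i'|$.
Take
\[M=K(\tfrac1N,\tfrac2N,\dots,1),\qquad X=K(\tfrac1N,\dots,\tfrac{N-1}N,0),\qquad X'=K(0,\tfrac1N,\dots,\tfrac{N-1}N).\]
Then $X'$ is a rotation of $X$, while $d_\h(M,X)=\eta$ and $d_\h(M,X')=\eta/N$.

(c) The Grushin hemisphere is the completion of $(0,\frac\pi2)\times S^1$ with the metric $d\phi^2+\cot^2\!\phi\,d\theta^2$.
Pan~\cite{Pan} obtains it as a limit of doubly warped metrics on a sphere with Ricci curvature at least $1$.
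The reflection $\theta\mapsto-\theta$ preserves these metrics, and hence the limit measure.
Quotients by compact Lie groups of measure-preserving isometries inherit the $\RCD(1,N)$ condition~\cite{GKMS,CM}.
So the sector $M=\{0\le\theta\le\pi\}$ is an $\RCD(1,N)$ space.

Let $X_s=\{\theta\ge s\}$, including the pole $\phi=\frac\pi2$.
Replacing $\theta$ by $\max\{\theta,s\}$ is a $1$-Lipschitz retraction, so the restricted metric on $X_s$ is its length metric.
The bijection $M\to X_s$ that replaces $\theta$ by $s+(1-\frac s\pi)\theta$ multiplies lengths by a factor between $1-\frac s\pi$ and $1$.
Since $\diam M\le\pi$, its distortion is at most $s$, and $d_\gh(M,X_s)\le\frac s2$.
A path of length $\ell\le1$ from the corner $(0,0)$ stays in $\{\phi\le\ell\}$, so it changes $\theta$ by at most $\ell\tan\ell\le2\ell^2$.
The corner is therefore at distance at least $\sqrt{s/2}$ from $X_s$.
\end{proof}

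\section{From escape to stability}
\label{sec:escape}

\begin{definition}
\label{def:escape}
The space $M$ has the \emph{escape property} with constant $\kappa\in(0,1)$ if, for every Borel function $f\ne\id$ with $\dis(f)\le\kappa\|f\|$, there is an $m\ge1$ with
\[m\|f\|\le1/\kappa\quad\text{and}\quad\|f^m\|\ge\kappa.\]
\end{definition}

Escaping in this time forces the iterates to move at linear speed from the start.

\begin{lemma}
\label{lem:linear}
Let $M$ and $f$ be as in Definition~\ref{def:escape}.
If $k\|f\|\le\frac\kappa2$, then $\|f^k\|\ge\frac{\kappa^2}2k\|f\|$.
\end{lemma}

\begin{proof}
Write $m=qk+r$ with $0\le r<k$.
Then $\kappa\le q\|f^k\|+r\|f\|\le\frac mk\|f^k\|+\frac\kappa2$.
Now use $\frac1m\ge\kappa\|f\|$.
\end{proof}

Here is the idea of the next proof.
If $f$ is much farther from $G$ than its distortion, then so is $gf$ for every $g\in G$, and each of these functions must escape.
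But a fixed point argument finds a $g$ that cancels the drift of $f$.

\begin{theorem}
\label{thm:criterion}
A compact metric space $M$ has the escape property if and only if $M$ is stable, $\Isom(M)$ is a Lie group, and $\|\exp\xi\|\le L|\xi|$ for some $L$ and all $\xi$ in its Lie algebra.
\end{theorem}

\begin{proof}
Suppose first that $M$ has the escape property with constant $\kappa$.

\smallskip
\noindent{\bf Step 1: The isometry group.}
Every $g\in G\setminus\{\id\}$ has a power with $\|g^m\|\ge\kappa$.
Thus $G$ is a compact group without small subgroups, and so it is a Lie group; see~\cite{Tao}.
Fix a Euclidean norm on its Lie algebra, which may be zero.
Choose $\rho_0>0$ with $\|\exp\xi\|<\kappa$ for $|\xi|\le\rho_0$.
If $\exp\xi\ne\id$, then the escape property gives an $m$ with $m|\xi|>\rho_0$ and $m\|\exp\xi\|\le1/\kappa$.
Hence $\|\exp\xi\|\le L|\xi|$ with $L=1/(\kappa\rho_0)$.

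The map $(\xi,\xi')\mapsto\log(\exp(-\xi)\exp\xi')$ is smooth near the origin and vanishes on the diagonal.
So there are $L'$ and $\rho>0$ such that, on the ball $B=\{|\xi|\le\rho\}$,
\[D(\exp\xi,\exp\xi')\le L'|\xi-\xi'|.\]
Shrink $\rho$ so that $L\rho\le\frac\kappa4$ and $\exp$ is a diffeomorphism from $\{|\xi|<2\rho\}$ onto an open set $U$, with inverse $\log$.
By compactness of $B$, there is an $s\in(0,\frac\kappa4]$ such that for $g\in G$ and $\xi\in B$,
\begin{equation}
\label{eq:s}
D(g,\exp\xi)\le s\quad\Longrightarrow\quad g\in U\ \text{ and }\ |\xi-\log g|\le\rho.
\end{equation}

\smallskip
\noindent{\bf Step 2: A family of long iterates.}
Suppose that $M$ is not stable.
Then there are functions $f_j$ for which $t_j=D(f_j,G)>0$ and $\delta_j=\dis(f_j)$ satisfy $\delta_j/t_j\to0$.
By Lemma~\ref{lem:basic}(c), we may take them to be Borel.
Since $t_j\le\Delta$, we have $\delta_j\to0$, and then $t_j\to0$ by Lemma~\ref{lem:compact}.
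After composing $f_j$ with an isometry, we may assume that
\begin{equation}
\label{eq:minimal}
\|f_j\|=t_j\quad\text{and}\quad\|gf_j\|\ge t_j\ \text{ for all }g\in G.
\end{equation}
For large $j$, put $m_j=\lfloor s/t_j\rfloor\ge1$ and define
\[P_j(\xi)=\bigl(\exp(\xi/m_j)\,f_j\bigr)^{m_j}\qquad(\xi\in B).\]
Lemma~\ref{lem:basic} gives
\begin{align*}
\dis(P_j(\xi))&\le m_j\delta_j,\\
D(P_j(\xi),P_j(\xi'))&\le L'|\xi-\xi'|+m_j\delta_j,\\
D(P_j(\xi),\exp\xi)&\le m_jt_j\le s.
\end{align*}
Here $m_j\delta_j\le s\delta_j/t_j\to0$.
By Lemma~\ref{lem:compact}, a subsequence of the $P_j$ converges uniformly to a continuous map $P\colon B\to G$ with $D(P(\xi),\exp\xi)\le s$.

\smallskip
\noindent{\bf Step 3: Cancel the drift.}
By~\eqref{eq:s}, the continuous map $\xi\mapsto\xi-\log P(\xi)$ sends $B$ into itself.
Brouwer's theorem gives a fixed point $\xi_0$, and there $P(\xi_0)=\id$.
Let $F_j=\exp(\xi_0/m_j)f_j$.
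Then $\|F_j^{m_j}\|\to0$ along the subsequence.

On the other hand, \eqref{eq:minimal} gives $\|F_j\|\ge t_j$, so $\dis(F_j)=\delta_j\le\kappa\|F_j\|$ for large $j$.
Also $m_j\|F_j\|\le L\rho+s\le\frac\kappa2$.
Lemma~\ref{lem:linear} yields
\[\|F_j^{m_j}\|\ge\tfrac{\kappa^2}2m_jt_j\longrightarrow\tfrac{\kappa^2s}2>0.\]
This contradiction shows that $M$ is stable.

\smallskip
\noindent{\bf Step 4: The converse.}
Suppose that $M$ is stable with constant $C$, that $G$ is a Lie group, and that $\|\exp\xi\|\le L|\xi|$.
Choose $\rho,r>0$ such that every $g\in G$ with $\|g\|<r$ equals $\exp\xi$ for some $|\xi|\le\rho$, and such that $\|\exp\xi\|\ge r$ whenever $\rho\le|\xi|\le2\rho$.
Let $\kappa$ be small in terms of $C,L,\rho,r,\Delta$, and suppose that $t=\|f\|>0$ and $\dis(f)\le\kappa t$.

If $t\ge\frac r2$, then $m=1$ works.
Otherwise, choose $g\in G$ with $D(f,g)\le C\kappa t\le\frac t2$.
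Then $\frac t2\le\|g\|<r$, so $g=\exp\xi$ with $\frac t{2L}\le|\xi|\le\rho$.
For $m=\lceil\rho/|\xi|\rceil$, we have $mt\le4L\rho\le1/\kappa$ and $\|g^m\|\ge r$.
Hence $\|f^m\|\ge r-mC\kappa t\ge r-4L\rho C\kappa\ge\kappa$.
\end{proof}

To verify the escape property, we look for a function that decreases steadily along an orbit.

\begin{lemma}
\label{lem:drift}
Suppose that there is an $\varepsilon\in(0,1)$ with the following property.
For every Borel function $f$ with $t=\|f\|>0$ and $\dis(f)\le\frac{\varepsilon t}2$, there are a point $z_0$ and a signed Borel measure $\nu$ of total variation at most $1$ such that
\begin{equation}
\label{eq:drift}
\int_M\bigl(d(z,fw)-d(z,w)\bigr)\,d\nu(w)\ge\varepsilon t\qquad\text{for all }z\in B(z_0;\varepsilon).
\end{equation}
Then $M$ has the escape property.
\end{lemma}

\begin{proof}
Take $\kappa=\min\{\varepsilon^2/4,1/\Delta\}$, and let $f$ be as in Definition~\ref{def:escape}.
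If $t\ge\frac\varepsilon2$, then $m=1$ works.
Otherwise, choose $m$ with $\frac\varepsilon2\le mt<\varepsilon$.
The points $z_k=f^kz_0$, for $k\le m$, lie in $B(z_0;\varepsilon)$.
The function $\Phi(z)=\int d(z,w)\,d\nu(w)$ is $1$-Lipschitz.
Since $d(z_{k-1},w)$ differs from $d(z_k,fw)$ by at most $\dis(f)$,
\[\Phi(z_{k-1})-\Phi(z_k)\ge\int_M\bigl(d(z_k,fw)-d(z_k,w)\bigr)\,d\nu(w)-\dis(f)\ge\frac{\varepsilon t}2.\]
Summing over $k$ gives $\|f^m\|\ge d(z_0,z_m)\ge\frac{m\varepsilon t}2\ge\frac{\varepsilon^2}4$.
\end{proof}

\section{Manifolds with boundary, polyhedra, and upper curvature bounds}
\label{sec:landmarks}

In the first four cases of Theorem~\ref{thm:main}, the measure $\nu$ can be a signed point mass.

\begin{definition}
The space $M$ \emph{has landmarks} if there is an $\varepsilon\in(0,1)$ such that, for any two points $x\ne x'$, the function $u=d_{x'}-d_x$ has constant sign and satisfies $|u|\ge\varepsilon\,d(x,x')$ on some ball of radius $\varepsilon$.
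\end{definition}

This is a robust version of the statement that distances to finitely many points give bi-Lipschitz coordinates; compare~\cite{KK} for closed manifolds and~\cite{LN} for upper curvature bounds.

\begin{lemma}
\label{lem:landmarks}
A space with landmarks has the escape property.
\end{lemma}

\begin{proof}
Given $f\ne\id$, choose $x$ with $d(x,fx)\ge\frac12\|f\|$, and put $x'=fx$.
Then~\eqref{eq:drift} holds with $\frac\varepsilon2$ in place of $\varepsilon$, where $\nu$ is plus or minus the unit mass at $x$.
\end{proof}

Only nearby pairs need attention: if $d(x,x')\ge t_0$, then $u\ge\frac12d(x,x')$ on $B(x;t_0/4)$.

\subsection{Subsets of manifolds and manifolds with boundary}

\begin{proposition}
\label{prop:manifolds}
Let $M$ be a compact subset of a Riemannian manifold $N$ without boundary.
Then $M$ has landmarks in the restricted metric.
If $M$ is the closure of a Lipschitz domain, then it also has landmarks in its length metric.
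\end{proposition}

\begin{proof}
Suppose not, and let $(x_j,x_j')$ be a pair for which the definition fails with $\varepsilon=1/j$.
After passing to a subsequence, both points converge to some $p\in M$.
Work in normal coordinates on a small convex ball $U\subseteq N$ about $p$.
Put $\tau_j=|x_j'-x_j|$, and assume that $(x_j'-x_j)/\tau_j$ converges to a unit vector $v$.

Let $z\in U$ satisfy $\langle v,z\rangle\ne0$.
The distance $d_N$ is smooth near $(p,z)$, and its gradient in the first variable at that point is $-z/|z|$.
By the mean value theorem, there are $c>0$ and a neighborhood $V$ of $z$ such that, for large $j$,
\begin{equation}
\label{eq:firstvar}
y\mapsto d_N(x_j',y)-d_N(x_j,y)\ \text{ has constant sign and modulus at least $c\tau_j$ on $V$.}
\end{equation}

For the restricted metric, note that $v$ lies in the linear span of $M\cap U$, because each $x_j'-x_j$ does.
So we can choose $z\in M\cap U$.
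Since $d_N(x_j,x_j')=O(\tau_j)$, statement~\eqref{eq:firstvar} contradicts the choice of the pairs.

For the length metric $d_M$, we again have $d_M(x_j,x_j')=O(\tau_j)$, because $M$ is locally bi-Lipschitz to a convex set.
In a suitable chart near $p$, there is a nonempty open cone $\Gamma$ such that short curves that start in $M$ near $p$ and have velocity in $\Gamma$ stay in $M$.
Choose a short geodesic from $p$ with velocity in $\Gamma$, whose initial direction is not orthogonal to $v$, and let $z$ be its endpoint.
Minimizing geodesics of $N$ from points of $M$ near $p$ to points near $z$ also have velocity in $\Gamma$, so they lie in $M$.
Thus $d_M=d_N$ for these pairs, and~\eqref{eq:firstvar} gives the same contradiction.
\end{proof}

\subsection{Polyhedra}
We use a theorem of Zalgaller, Krat, and Akopyan (see~\cite{Min}): a finite Euclidean polyhedron has a subdivision and a map to a Euclidean space that is an affine isometry on each simplex.
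Such a map is $1$-Lipschitz.
So after subdividing, the length metric restricts to the Euclidean metric on every simplex.

\begin{proposition}
\label{prop:polyhedra}
A finite connected Euclidean polyhedron has landmarks.
\end{proposition}

\begin{proof}
Subdivide as above, and choose $\rho>0$ so that each maximal simplex contains two disjoint open Euclidean balls of radius $4\rho$.
Let $t=d(x,x')>0$, let $\sigma$ be a maximal simplex containing $x$, and let $B(z;4\rho)\subseteq\sigma$ be such a ball that misses $x$.
The interior of $\sigma$ is open in $M$, so the Euclidean balls used below are also balls of $M$.

Suppose first that $x'\in\sigma$.
The function $|x'-y|^2-|x-y|^2$ is affine in $y$, with gradient of length $2t$.
It therefore has constant sign and modulus at least $2\rho t$ on some ball of radius $\rho$ in $B(z;3\rho)$.
Dividing by $|x'-y|+|x-y|\le2\Delta$ gives $|u|\ge\rho t/\Delta$ there.

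Now suppose that $x'\notin\sigma$.
Put $\gamma=\rho/(2\Delta^2)$ and $\eta=\gamma\rho/12<\frac16$.
If $u\ge\eta t$ on $B(z;\rho)$, we are done, so assume that $u(y_0)<\eta t$ for some $y_0\in B(z;\rho)$.
Let $w$ be a point of $\partial\sigma$ on a geodesic from $x'$ to $y_0$, and set
\[\ell=d(x',w),\qquad b=|x-w|,\qquad\varphi(y)=|y-w|-|y-x|.\]
Then $u\le\ell+\varphi$ on $\sigma$, with equality at $y_0$.
Since $\varphi\ge-b$, we get $t\le\ell+b<2b+\eta t$.
Hence $t\le3b$ and $\varphi(y_0)<\eta t\le\frac b2$.

We claim that on $B(z;3\rho)$,
\begin{equation}
\label{eq:gradient}
|\nabla\varphi|\le b/\rho,\qquad\text{and}\qquad|\nabla\varphi|\ge\gamma b\ \text{ wherever }\varphi\le b/2.
\end{equation}
Write $y-w=r_we_w$ and $y-x=r_xe_x$ with $e_w,e_x$ unit vectors, so that $\rho\le r_w,r_x\le\Delta$.
Then $\nabla\varphi=e_w-e_x$ and
\[b^2=\varphi^2+r_wr_x|\nabla\varphi|^2.\]
This gives the upper bound, and also the lower bound where $|\varphi|\le\frac b2$.
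If $\varphi(y)<-\frac b2$, consider the point $x^*=y-r_we_x$ of the segment $[x,y]$.
The convex set $\sigma$ contains $x$ and $B(y;\rho)$, so it contains the ball about $x^*$ of radius $\rho(r_x-r_w)/r_x\ge\rho b/(2\Delta)$.
As $w\in\partial\sigma$,
\[\Delta|\nabla\varphi|\ge r_w|e_w-e_x|=|w-x^*|\ge\rho b/(2\Delta),\]
which proves~\eqref{eq:gradient}.

Follow the downward gradient curve of $\varphi$ from $y_0$ for length $\rho$.
It ends at a point $y_1\in B(z;2\rho)$ with $\varphi(y_1)\le\varphi(y_0)-\gamma\rho b$.
On $B(y_1;\gamma\rho^2/2)$ we then have $\varphi\le\varphi(y_0)-\gamma\rho b/2$, and therefore
\[u\le u(y_0)-\gamma\rho b/2\le\eta t-\gamma\rho t/6=-\eta t.\qedhere\]
\end{proof}

\subsection{Upper curvature bounds}

\begin{proposition}
\label{prop:cat}
A compact, geodesically complete length space with curvature bounded above has landmarks.
\end{proposition}

\begin{proof}
After rescaling, there is an $r\in(0,\frac14)$ such that all balls of radius $4r$ are $\CAT(1)$.
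Let $0<t=d(x,x')\le r$.
Extend the geodesic from $x'$ to $x$ by length $r$, ending at $z$.
For $y\in B(z;r/10)$, comparison gives $\angle_x(y,z)\le\frac\pi4$, and so $\angle_x(y,x')\ge\frac{3\pi}4$.
Hence $d(x',y)$ is at least the third side of the spherical triangle with sides $t$ and $d(x,y)$ enclosing the angle $\frac{3\pi}4$~\cite[Chapter~II.1]{BH}.
As a function of $t$, this third side is convex, with value $d(x,y)$ and derivative $1/\sqrt2$ at $t=0$.
Thus $u(y)\ge t/\sqrt2$.
\end{proof}

\section{Lower Ricci curvature bounds}
\label{sec:ricci}

Under a lower curvature bound, geodesics need not extend and cut loci may be dense.
We therefore replace the point mass of Lemma~\ref{lem:landmarks} by a measure spread over all of $M$.

Let $M$ be a compact noncollapsed $\RCD(K,n)$ space with $n\ge2$, where we may assume $K\le0$.
It is a geodesic space.
Let $\mu$ be its Hausdorff measure, normalized to have mass $1$.
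Constants in this section depend only on $M$.
We use the following standard facts.
\begin{enumerate}
\item[(F1)] \emph{Volume bounds}~\cite{DPG}. For $0<r\le4\Delta$, we have $C^{-1}r^n\le\mu(B(x;r))\le Cr^n$.
\item[(F2)] \emph{Calculus}~\cite{AGS,Che,Gig}. The space $W^{1,2}(M)$ is a Hilbert space. For Lipschitz functions, $\langle\nabla g,\nabla g'\rangle$ is defined almost everywhere, is symmetric and bilinear, and obeys the chain and Leibniz rules. Also $|\nabla d_x|=1$ almost everywhere.
\item[(F3)] \emph{Poincar\'e inequality}~\cite{Raj,Che}. If $g$ is Lipschitz, $r\le2\Delta$, and $\overline g$ is the average of $g$ on $B(x;r)$, then $\avg_{B(x;r)}|g-\overline g|\le Cr\avg_{B(x;2r)}|\nabla g|$.
\item[(F4)] \emph{Laplacian comparison}~\cite{Gig}. Put $\Lambda=\sqrt{(n-1)|K|}$. If $\varphi\ge0$ is Lipschitz and vanishes near $x$, then
\[-\int\langle\nabla\varphi,\nabla d_x\rangle\,d\mu\le\int\varphi\Bigl(\frac{n-1}{d_x}+\Lambda\Bigr)d\mu.\]
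\end{enumerate}
Noncollapsing enters through the upper bound in (F1), whose exponent is the same $n$ as in (F4).

\subsection{Distance functions separate points on average}
Colding and Naber~\cite{CN} used integrated distance functions to separate points in the almost Euclidean parts of Ricci limit spaces.
We need such a bound at all points, including singular and boundary points.
It follows from applying Laplacian comparison at two centers, with weights chosen so that the cross terms cancel.

\begin{lemma}
\label{lem:bisector}
There is a $c>0$ such that $\int|d_{x'}-d_x|\,d\mu\ge c\,d(x,x')$ for all $x,x'\in M$.
\end{lemma}

\begin{proof}
Let $h(r)=r^{1-n}e^{-(\Lambda+1)r}$, so that $h'/h=-(\frac{n-1}r+\Lambda+1)$.
If $\psi\ge0$ is Lipschitz and vanishes near $x$, then (F4) with $\varphi=\psi\,h(d_x)$ gives
\begin{equation}
\label{eq:weighted}
\int\psi\,h(d_x)\,d\mu\le\int h(d_x)\langle\nabla\psi,\nabla d_x\rangle\,d\mu.
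\end{equation}

Put $t=d(x,x')>0$, $u=d_{x'}-d_x$, and $q=1-\langle\nabla d_x,\nabla d_{x'}\rangle\ge0$.
Then $u(x)=t$, $u(x')=-t$, and almost everywhere
\[\langle\nabla u,\nabla d_{x'}\rangle=q,\qquad\langle\nabla u,\nabla d_x\rangle=-q.\]

Fix $0<\lambda\le\frac t4$.
On the set $\{|u|\le\lambda\}$, both $d_x$ and $d_{x'}$ are at least $\frac t4$.
For $r\ge\frac t4$ we have $|h'/h|\le C_1/t$, where $C_1=4(n-1)+(\Lambda+1)\Delta$.
It follows that
\begin{equation}
\label{eq:ratio}
|h(d_{x'})-h(d_x)|\le A\,h(d_x)\quad\text{on }\{|u|\le\lambda\},\qquad\text{where }A=C_1e^{C_1}\lambda/t.
\end{equation}
Choose a $C^1$ function $\chi\colon\R\to[0,1]$ that equals $1$ on $[-\frac\lambda2,\frac\lambda2]$, vanishes outside $[-\lambda,\lambda]$, and has $\int|\chi'|=2$.
Define
\[\alpha(s)=\chi(s)+A\int_{-\infty}^s|\chi'|.\]
Then $\alpha\ge0$, and $\alpha=2A$ on $[\lambda,\infty)$.
By~\eqref{eq:ratio}, we have $\chi'(u)h(d_{x'})\le\alpha'(u)h(d_x)$.
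So~\eqref{eq:weighted}, with center $x'$ and $\psi=\chi(u)$, gives
\begin{equation}
\label{eq:first}
\int\chi(u)h(d_{x'})\,d\mu\le\int\chi'(u)h(d_{x'})\,q\,d\mu\le\int\alpha'(u)h(d_x)\,q\,d\mu.
\end{equation}

Next take $0<r<\frac t8$, so that $u>\lambda$ on $\overline B(x;2r)$.
Let $\zeta$ be the function of $d_x$ that is $0$ up to $r$, is $1$ beyond $2r$, and is linear in between.
Apply~\eqref{eq:weighted} with center $x$ and $\psi=\zeta\,\alpha(u)$.
We have $\zeta=1$ where $\alpha'(u)\ne0$, and $\alpha(u)=2A$ where $\nabla\zeta\ne0$.
Therefore
\begin{equation}
\label{eq:second}
0\le-\int\alpha'(u)h(d_x)\,q\,d\mu+\frac{2A}r\,h(r)\,\mu(B(x;2r)).
\end{equation}
By (F1), the last term is at most $2^{n+1}CA$.
Adding~\eqref{eq:first} and~\eqref{eq:second}, and using $h(d_{x'})\ge h(\Delta)$, we find that
\[\mu\{|u|\le\lambda/2\}\le C_2\,\lambda/t\]
for a constant $C_2$.
With $\lambda=t\min\{\frac14,\frac1{2C_2}\}$, we get $|u|>\frac\lambda2$ on a set of measure at least $\frac12$.
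\end{proof}

\subsection{Moving the base point}
The next estimate is uniform in $f$.
It does not require $f$ to be continuous or to respect the measure.

\begin{lemma}
\label{lem:basepoint}
For every $\eta>0$ there is an $\varepsilon>0$ such that, if $d(z,z')<\varepsilon$ and $g=d_z-d_{z'}$, then every Borel function $f\colon M\to M$ satisfies
\[\int|g(fw)-g(w)|\,d\mu(w)\le\eta\|f\|.\]
\end{lemma}

\begin{proof}
If $z_j\to z$, then $d_{z_j}\to d_z$ uniformly, and hence weakly in $W^{1,2}(M)$.
The norms converge as well, since all the gradients have length $1$.
So $z\mapsto d_z$ is a continuous map into the Hilbert space $W^{1,2}(M)$.
By compactness, $\int|\nabla g|\,d\mu\to0$ uniformly as $d(z,z')\to0$.

Let $t=\|f\|>0$ and $0<\theta\le1$.
Since $g$ is $2$-Lipschitz, its values at $w$ and $fw$ are within $2\theta t$ of its averages on $B(w;\theta t)$ and $B(fw;\theta t)$, respectively.
Both balls lie in $B(w;2t)$.
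Comparing these two averages with the average on $B(w;2t)$, by (F1) and (F3), gives
\[|g(fw)-g(w)|\le4\theta t+C_3\theta^{-n}t\avg_{B(w;4t)}|\nabla g|.\]
Integrate in $w$.
By Fubini's theorem and (F1),
\[\int|g(fw)-g(w)|\,d\mu(w)\le t\Bigl(4\theta+C_4\theta^{-n}\int|\nabla g|\,d\mu\Bigr).\]
Choose first $\theta$ and then $\varepsilon$.
\end{proof}

\begin{proposition}
\label{prop:rcd}
A compact noncollapsed $\RCD(K,n)$ space has the escape property.
\end{proposition}

\begin{proof}
Take $c$ from Lemma~\ref{lem:bisector}, and take $\varepsilon<\min\{\frac c6,1\}$ from Lemma~\ref{lem:basepoint} with $\eta=\frac c6$.
Let $f$ be Borel, with $t=\|f\|>0$ and $\dis(f)\le\frac{\varepsilon t}2$.
Choose $x$ with $d(x,fx)\ge\frac t2$, and put $z_0=fx$.
Since $d(z_0,fw)$ is within $\dis(f)$ of $d(x,w)$,
\[\int|d(z_0,fw)-d(z_0,w)|\,d\mu(w)\ge\int|d_x-d_{z_0}|\,d\mu-\dis(f)\ge\frac{ct}3.\]
Let $\nu$ be $\mu$ multiplied by the sign of $d(z_0,fw)-d(z_0,w)$.
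For $z\in B(z_0;\varepsilon)$, Lemma~\ref{lem:basepoint} gives
\[\int\bigl(d(z,fw)-d(z,w)\bigr)\,d\nu(w)\ge\frac{ct}3-\frac{ct}6\ge\varepsilon t.\]
Now apply Lemma~\ref{lem:drift}.
\end{proof}

\subsection{The main theorem}

\begin{theorem}
\label{thm:main}
Let $M$ be a compact metric space of one of the following kinds:
\begin{enumerate}
\item a connected Riemannian manifold with boundary, or the closure of a Lipschitz domain in a Riemannian manifold, with its length metric;
\item an arbitrary compact subset of a Riemannian manifold, with the restricted metric;
\item a finite connected Euclidean polyhedron;
\item a geodesically complete length space with curvature bounded above;
\item a noncollapsed $\RCD(K,n)$ space, such as a finite-dimensional Alexandrov space or a noncollapsed Ricci limit space, with or without boundary.
\end{enumerate}
Then there is a constant $C$ such that every function $f\colon M\to M$ is within $C\dis(f)$ of an isometry of $M$.
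Consequently, every nonempty $X\subseteq M$ satisfies
\[\tfrac1{2C}\,d_\h(M,X)\le d_\gh(M,X)\le d_\h(M,X).\]
\end{theorem}

\begin{proof}
In cases (1)--(4), the escape property follows from Lemma~\ref{lem:landmarks} and Propositions~\ref{prop:manifolds}, \ref{prop:polyhedra}, and~\ref{prop:cat}.
In case (5) it is Proposition~\ref{prop:rcd}.
Apply Theorem~\ref{thm:criterion} and Lemma~\ref{lem:consequences}(a).
\end{proof}

\section{Spaces with coefficient $1$}
\label{sec:equality}

A metric space is \emph{hyperconvex} if every family of closed balls $\overline B(x_i;r_i)$ with $d(x_i,x_j)\le r_i+r_j$ has a common point.
Trees and $\ell_\infty^n$ are examples, and so are the closed balls of any hyperconvex space.
The following theorem isolates two features of a graph without leaves that account for the equality in~\cite{AMMVZ}.
Its proof localizes the extension argument of Aronszajn and Panitchpakdi~\cite{AP}.

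\begin{theorem}
\label{thm:equality}
Let $M$ be compact.
Suppose that for some $r_0>0$, all closed balls of radius $r_0$ are hyperconvex, and all continuous maps $F\colon M\to M$ with $\|F\|\le r_0$ are onto.
Then there is an $\varepsilon>0$ such that $d_\gh(M,X)=d_\h(M,X)$ whenever $d_\gh(M,X)<\varepsilon$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:compact}, there is an $\varepsilon\in(0,r_0/6)$ such that $\dis(f)<2\varepsilon$ implies $D(f,G)\le r_0/6$.
Let $d_\gh(M,X)<s<\varepsilon$, and choose $f\colon M\to X$ with $\dis(f)<2s$.
Moving $X$ and $f$ by an isometry, we may assume that $\|f\|\le r_0/6$.
Put $\tau=\|f\|+s\le r_0/3$.

By Zorn's lemma, there is a maximal partial map $F\colon A\to M$, with $A\subseteq M$, such that
\[d(Fx,Fy)\le2d(x,y)\ \ (x,y\in A),\qquad d(Fx,fy)\le2d(x,y)+s\ \ (x\in A,\ y\in M).\]
Taking $y=x$ shows that $d(Fx,x)\le\tau$.

Suppose that some $x$ lies outside $A$.
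Consider the balls $\overline B(Fy;2d(x,y))$ for $y\in A$ and $\overline B(fy;2d(x,y)+s)$ for $y\in M$.
The distance between any two centers is at most the sum of the radii.
The balls with $d(x,y)\le2\tau$ have centers in $\overline B(x;r_0)$, so they share a point $p$.
In particular $d(p,fx)\le s$, and so $d(p,x)\le\tau$.
If $d(x,y)>2\tau$, then the centers associated with $y$ are within $d(x,y)+2\tau<2d(x,y)$ of $p$.
Thus $p$ lies in all the balls, and setting $Fx=p$ contradicts maximality.

So $F$ is defined on $M$, is continuous, and has $\|F\|\le r_0$.
It is therefore onto.
Each point $Fx$ is within $s$ of $fx\in X$, so $d_\h(M,X)\le s$.
Let $s$ decrease to $d_\gh(M,X)$.
\end{proof}

\begin{corollary}
Let $M$ be a finite, connected, nonpositively curved cube complex, with the length metric induced by the $\ell_\infty$ norm on its cubes.
Suppose that every maximal cube occurs in a cellular cycle mod $2$, as happens when $M$ is a closed manifold.
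Then $d_\gh(M,X)=d_\h(M,X)$ for all sufficiently dense $X\subseteq M$.
\end{corollary}

\begin{proof}
A finite-dimensional $\CAT(0)$ cube complex is hyperconvex in the $\ell_\infty$ metric~\cite{Bow,Mie}.
This applies to the universal cover of $M$, so small closed balls of $M$ are hyperconvex.

A continuous map $F$ close enough to the identity is homotopic to it.
If $F$ is not onto, then its closed image misses an interior point $p$ of some maximal cube, of dimension $k$.
Then every class in $H_k(M;\mathbb Z/2)$ maps to zero in $H_k(M,M\setminus\{p\};\mathbb Z/2)$.
This is false for a cycle containing that cube.
Hence Theorem~\ref{thm:equality} applies.
\end{proof}

\section{Conclusion and open questions}
\label{sec:conclusion}

The linear comparison between $d_\gh$ and $d_\h$ does not require a fundamental class.
It follows from the stability of isometries, which holds in the presence of boundary and of many kinds of singularities.
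Our arguments leave the following questions open.

\begin{question}
For a given manifold with boundary $M$, what is the best constant $c$ in the bound $d_\gh(M,X)\ge c\,d_\h(M,X)$?
Theorem~\ref{thm:examples}(b) shows that it is sensitive to approximate symmetries of $M$.
\end{question}

\begin{question}
Does every compact $\RCD(K,N)$ space, collapsed or not, satisfy a H\"older estimate $D(f,G)\le C\dis(f)^\beta$ for some $\beta>0$?
Theorem~\ref{thm:examples}(c) shows that in general $\beta\le\frac12$.
\end{question}

\begin{question}
Let $M$ be a closed manifold with a length metric such that $d_\gh(M,X)=d_\h(M,X)$ for all sufficiently dense $X$.
Must $M$ be locally hyperconvex?
\end{question}

\end{document}
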